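\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\title{Isotopes of Octonion Algebras, Anisotropic Patching and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
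\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
By a theorem of Alsaody and Gille, the octonion algebras over a commutative ring having the same norm as a given algebra $C$ are its isotopes $C^a$, where $a$ has norm one. They asked for which $a$ one has $C^a\simeq C$.

We prove that this problem is algorithmically undecidable, even for one fixed octonion algebra over one fixed finitely generated integral domain. In fact, every recursively enumerable equivalence relation is realized by isomorphism of isotopes. When $C$ is allowed to vary, the problem is undecidable over an affine domain over any computable field. On the other hand, we give an exact criterion for the norm to determine the algebra over (Laurent) polynomial rings over any field of characteristic not $2$.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the problem of telling apart octonion algebras whose norms are isometric. We show that no effective solution exists over general rings, and we treat polynomial and Laurent polynomial rings. Let us first explain the context and the ideas involved.

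Over a field or a local ring, the norm of an octonion algebra determines the algebra \cite{B}. Gille \cite{G} showed that this fails over general rings, using the homotopy group $\pi_6(\mathrm G_2)=\Z/3\Z$. Alsaody and Gille \cite{AG} then used triality to list all octonion algebras with the same norm as $C$. These are the isotopes $C^a$, with product $x*y=(xa)(\overline ay)$, for $a$ in the unit sphere of $C$. To turn this list into a classification one has to know its repetitions, and \cite[\S7]{AG} raises two questions. The first is to characterize those $a$ for which $C^a\simeq C$; sufficient conditions are given there, such as $a$ being a cube. The second is to understand particular rings, notably rings of (Laurent) polynomials. For generically split algebras on smooth affine varieties of small dimension, Asok, Hoyois and Wendt \cite{AHW} obtained a classification by the second Chern class and an invariant mod $3$.

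Our main result is that the first question has no effective answer. Isomorphism of isotopes over a finitely generated ring is a recursively enumerable equivalence relation, and Theorem \ref{thm_main} shows that it is subject to no further restriction of this kind: every such relation occurs among the isotopes of a single octonion algebra over a finitely generated domain. In particular, isotopes cannot be classified by invariants that can be computed and compared. As an illustration, we obtain a sequence of isotopes of one algebra which are all isomorphic if and only if the $3x+1$ conjecture is true.

The proof combines three observations. Firstly, an anisotropic group acquires no new points when polynomial variables are adjoined; this is used in \cite[\S7]{KPS} and \cite[\S7.3]{AG} to prove positive results. We use it in the opposite direction. Adjoining variables makes any homomorphism of finite type surjective, and hence suitable for Milnor patching, without changing the group of points. Secondly, patching along infinitesimal thickenings of the maps $z\mapsto z^d$ imposes linear functional equations on these points, and such equations can simulate a computation. Thirdly, in characteristic $3$ the quotient map $\mathfrak{so}_7\to\mathfrak{so}_7/\fg_2$ has no equivariant splitting. This makes the solvability of those equations equivalent to the triviality of an isotope.

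The encoding of register machines by affine maps of the integers is due to Minsky \cite{Min} and Conway \cite{Con}. Simulations of machines in modules over Laurent polynomial rings go back to Kharlampovich \cite{Kh}; see \cite{LS} and \cite{D} for other undecidable linear problems over such rings.

Section \ref{sec_background} collects the facts we need on isotopes, and Section \ref{sec_patching} carries out the patching. The undecidability results are proved in Section \ref{sec_undec}, which also contains a variant over an arbitrary field (Theorem \ref{thm_field}). The rings obtained are not normal, and we do not settle whether the problem is undecidable over regular rings. In Section \ref{sec_particular} we turn to the second question. Theorem \ref{thm_laurent} says exactly which octonion algebras over a (Laurent) polynomial ring over a field of characteristic not $2$ are determined by their norms. Over an algebraically closed or real closed field, all of them are. The results of \cite{KPS} and \cite{AG} covered algebras extended from the field and, in characteristic zero, algebras whose norm is a Pfister form. The input from recursion theory is in the appendix.

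Base rings are commutative and unital throughout.

\section{Background}\label{sec_background}
\subsection{Isotopes and orbits}
Let $C$ be an octonion algebra over a ring $R$, with norm $q$, polar form $b_q$, unit sphere $\bS_C$ and automorphism group scheme $\bG_C$. For $a\in\bS_C(R)$, the isotope $C^a$ is the algebra denoted by $C^{a,\overline a}$ in \cite{AG}. It has the same unity and the same norm as $C$.

Let $\bH_C$ be the group scheme of triples $s=(f_1,f_2,f_3)$ in $\mathbf{SO}(q)^3$ such that
\[
f_1(xy)=\overline{f_2(\overline x)}\ \overline{f_3(\overline y)}\qquad\text{and}\qquad f_1(1)=1.
\]
It acts on $C$ by $s\cdot x=f_3(x)$, and contains $\bG_C$ diagonally. The following summarizes Theorem 4.1, Proposition 4.5, Lemma 6.1, Theorem 6.3 and Corollary 6.7 of \cite{AG}.

\begin{Thm}[Alsaody--Gille]\label{thm_AG}\leavevmode
\begin{enumerate}
\item The group $\bH_C$ is the spin group of the restriction of $q$ to $1^\bot$, with vector representation $f_1$. The stabilizer of $1$ is $\bG_C$, and the map $\bH_C\to\bS_C$, $s\mapsto s\cdot1$, is a $\bG_C$--torsor.
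\item If $s\in\bH_C(R)$ and $s\cdot 1=a$, then $f_1$ is an isomorphism $C\to C^a$.
\item The map $a\mapsto C^a$ induces a bijection from $\bH_C(R)\backslash\bS_C(R)$ to the set of isomorphism classes of octonion $R$--algebras with norm isometric to $q$.
\end{enumerate}
\end{Thm}

Since $\bG_C$ is smooth, the Lie algebras $\fg\subset\fh$ of $\bG_C\subset\bH_C$ fit into an exact sequence
\begin{equation}\label{eq_lie}
0\to\fg\to\fh\xrightarrow{\ \xi\mapsto\xi\cdot1\ }1^\bot\to0 .
\end{equation}

\subsection{Hermitian spaces}
Let $L\subset C$ be a quadratic \'etale subalgebra and put $M=L^\bot$. We recall the following from \cite{Th} and \cite[\S21]{GPR}. Left multiplication makes $M$ a projective $L$--module of rank $3$, and $mc=\overline cm$ for $c\in L$ and $m\in M$. For $m,m'\in M$ we have
\[
mm'=-h(m,m')+m\times m'\in L\oplus M .
\]
Here $h$ is a regular hermitian form, linear in the first variable, with $h(m,m)=q(m)$. Moreover $m\wedge m'\wedge m''\mapsto h(m'',m\times m')$ is an isomorphism $\Lambda^3_LM\to L$. We write $\mathrm U(M)$ for the group of isometries of $(M,h)$.

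\begin{Lma}\label{lem_herm}
Let $a,b\in L$ have norm one. The isomorphisms $C^a\to C^b$ which are the identity on $L$ are the maps $\Id_L\oplus\varphi$ with $\varphi\in\mathrm U(M)$ and $\det\varphi=(b/a)^2$.
\end{Lma}

\begin{proof}
The products of $C^a$ and of $C$ agree if one of the factors is in $L$, while
\[
m*m'=(\overline am)(\overline am')=-h(m,m')+a^2(m\times m').
\]
An isomorphism preserves the norm, so if it is the identity on $L$, it is of the form $\Id_L\oplus\varphi$. By the above, such a map is an isomorphism if and only if $\varphi\in\mathrm U(M)$ and $a^2\varphi(m\times m')=b^2(\varphi m\times\varphi m')$ for all $m,m'$. For $\varphi\in \mathrm U(M)$ we have $\varphi m\times\varphi m'=(\det\varphi)^{-1}\varphi(m\times m')$. The claim follows, as the cross products generate $M$.
\end{proof}

\subsection{The Zorn algebra}
The split octonion algebra over a ring $\kappa$ decomposes as $L\oplus U\oplus U^\vee$, where $L=\kappa\times\kappa$ and $U=\kappa^3$. The group $\mathbf{SL}_3$ acts by automorphisms, trivially on $L$ and in the standard way on $U$ and $U^\vee$. We have $UU=U^\vee$ and $U^\vee U^\vee=U$. In the next two lemmas, $\bG$, $\bH$, $\fg$ and $\fh$ refer to this algebra.

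\begin{Lma}\label{lem_three}
Let $\kappa=\F_3$ and $\Sigma=\mathbf{SL}_3(\F_3)$. Then the centralizer of $\Sigma$ in $\bG(\F_3)$ is trivial, and $\fh^\Sigma\subset\fg$.
\end{Lma}

\begin{proof}
Put $e=(1,-1)\in L$. Then $V=1^\bot=\F_3e\oplus U\oplus U^\vee$ is a sum of three absolutely simple $\Sigma$--modules. They are pairwise non-isomorphic, since the companion matrix of $X^3-X-1$ has trace $0$ on $U$ and $-1$ on $U^\vee$. An endomorphism of $V$ commuting with $\Sigma$ is thus a triple of scalars $(\lambda_0,\lambda,\lambda')$.

If it comes from an algebra automorphism, then $\lambda'=\lambda^2$ and $\lambda=\lambda'^2$, whence $\lambda=\lambda'=1$. Since $U$ and $U^\vee$ generate the algebra, the automorphism is trivial.

Next, $f_1$ identifies $\fh$ with $\mathfrak{so}(V)$, so an element of $\fh^\Sigma$ is of the form $(0,\lambda,-\lambda)$. This is the action of the scalar matrix $\lambda$, which lies in $\mathfrak{sl}_3\subset\fg$ since $3=0$.
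\end{proof}

\begin{Lma}\label{lem_cube}
Let $k$ be a field, $\kappa=k[y^{\pm1}]$ and $c=(y,y^{-1})\in L$. There exists $s\in\bH(\kappa)$ with $s\cdot1=c$. However, no such $s$ centralizes all the matrix units $E_{ij}\in\mathfrak{sl}_3$, $i\ne j$.
\end{Lma}

\begin{proof}
The hermitian space $M=U\oplus U^\vee$ is diagonalizable, and so has an isometry of determinant $c^2$. The existence of $s$ follows from Lemma \ref{lem_herm} and Theorem \ref{thm_AG}.(3).

Assume that $s=(f_1,f_2,f_3)$ centralizes the $E_{ij}$. The composite of the operators $E_{12}$ and $E_{23}$ acts as $E_{13}$ on $U$ and as zero on $L\oplus U^\vee$. The composite in the other order acts as a matrix unit on $U^\vee$ and as zero on $L\oplus U$. Permuting the indices, we see that $f_1$ commutes with $\End(U)\times\End(U^\vee)$. It therefore preserves $L$ and acts on $M$ as an element $\lambda\in L^*$. By Theorem \ref{thm_AG}.(2) we have $f_1(x)\lambda m=\lambda xm$ for $x\in L$ and $m\in M$, so $f_1$ is the identity on $L$. Lemma \ref{lem_herm} now gives $\lambda^3=c^2$. But $y^2$ is not a cube in $\kappa$.
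\end{proof}

\section{Patching}\label{sec_patching}
\subsection{Affine systems}
An \emph{affine system} is a finite list of pairs of affine functions
\[
(\alpha_rx+\beta_r,\ \gamma_rx+\delta_r),\qquad r=1,\dots,l,
\]
with integer coefficients, such that $\alpha_r,\gamma_r\geq1$ and $\alpha_1\geq2$. It defines an equivalence relation $\sim$ on $\Z$, generated by $\alpha_rx+\beta_r\sim\gamma_rx+\delta_r$ for all $r$ and all $x\in\Z$. For a tuple $u=(u_1,\dots,u_l)$ of Laurent polynomials in $z$, with coefficients in any abelian group, put
\[
\partial u=\sum_{r}\bigl(z^{\beta_r}u_r(z^{\alpha_r})-z^{\delta_r}u_r(z^{\gamma_r})\bigr).
\]
For $n\in\Z$ and a Laurent polynomial $v$, let $\omega_n(v)$ be the sum of the coefficients in $v$ of the $z^m$ with $m\sim n$.

\begin{Lma}\label{lem_boundary}
We have $\omega_n(\partial u)=0$ for all $n$ and $u$. If $m\sim n$, then $z^n-z^m=\partial u$ for some $u\in\Z[z^{\pm1}]^l$.
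\end{Lma}

\begin{proof}
The monomial $z^x$ in position $r$ is mapped by $\partial$ to $z^{\alpha_rx+\beta_r}-z^{\gamma_rx+\delta_r}$. This gives the first claim. The second follows by summing along a chain from $m$ to $n$.
\end{proof}

\subsection{Framework}\label{subsec_frame}
For the rest of this section we fix an affine system, a non-empty finite set $I$, and the following data:
\begin{itemize}
\item a noetherian domain $A_0$ and an octonion $A_0$--algebra $O$, free as a module, whose norm $q$ is anisotropic over the fraction field of $A_0$;
\item a finitely generated $A_0$--algebra $\kappa$ and an identification of $O\otimes\kappa$ with the Zorn algebra.
\end{itemize}
We write $\bG=\bG_O$ and $\bH=\bH_O$, and denote by $\fg$ and $\fh$ their Lie algebras over $\kappa$.

Put $\Lambda=\kappa[z^{\pm1}]$ and $\mathcal N=\{0\}\sqcup\bigl(I\times\{1,\dots,l\}\times\{0,1,2\}\bigr)$. Consider the rings
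\[
D=\Lambda[\eps]/(\eps^2)\qquad\text{and}\qquad T=\Lambda[\eps_\nu\mid\nu\in\mathcal N]/(\eps_\mu\eps_\nu\mid\mu,\nu\in\mathcal N).
\]
Each element of $\bH(T)$ can be written uniquely as $s_0(1+\sum_\nu\eps_\nu\xi_\nu)$ with $s_0\in\bH(\Lambda)$ and $\xi_\nu\in\fh\otimes_\kappa\Lambda$. The next lemma lifts sufficiently many of these points to a ring over which $q$ is anisotropic.

\begin{Lma}\label{lem_lift}
Let $Z_\bG\subset\fg$ and $Z_\bH\subset\fh$ be finite sets, and let $\sigma\in\bH(\kappa)$. There exist a finitely generated $A_0$--algebra $A$ and an $A_0$--homomorphism $\rho:A\to T$ with the following properties.
\begin{enumerate}
\item The ring $A$ is a domain containing $A_0$, and $q$ is anisotropic over its fraction field.
\item For $\bJ\in\{\bG,\bH\}$, the image of $\bJ(A)$ in $\bJ(T)$ contains $1+\eps_\nu v\zeta$ for all $\nu\in\mathcal N$, $v\in\Z[z^{\pm1}]$ and $\zeta\in Z_\bJ$. A preimage can be computed from $v$.
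\item The image of $\bH(A)$ contains $\sigma$.
\end{enumerate}
\end{Lma}

\begin{proof}
The group $\bJ_\kappa$ is split and simply connected, of type $\mathrm G_2$ or $\mathrm B_3$. Say that an element $\eta$ of its Lie algebra has \emph{weight one} if $\Ad(\lambda(z))\eta=z\eta$ for some cocharacter $\lambda$ of $\bJ_\kappa$. In these two types, each root $\chi$ pairs to $1$ with some coroot. Hence the root vectors $e_\chi$ of a Chevalley basis have weight one, and so do their multiples and conjugates. The conjugate of $e_{-\chi}$ by $\exp(e_\chi)$ is $e_{-\chi}\pm h_\chi\pm e_\chi$, and the $e_\chi$ and $h_\chi$ span the Lie algebra. Thus each $\zeta\in Z_\bJ$ is a finite sum of elements $\eta$ of weight one. Since
\[
\lambda(z)^n(1+\eps_\nu\eta)\lambda(z)^{-n}=1+\eps_\nu z^n\eta\qquad(n\in\Z),
\]
all elements in (2) are explicit words in finitely many elements of $\bJ(T)$.

These finitely many elements, together with $\sigma$, form a $T$--point of some product $\bG^m\times\bH^{m'}$. Let $A$ be the coordinate ring of this product, and let $\rho$ be this point. The projections onto the factors are points of $\bG(A)$ or $\bH(A)$ which lift the chosen elements. This proves (2) and (3).

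Finally, $A$ is flat over $A_0$, and its generic fibre is a smooth connected variety with a rational point. Hence $A$ is a domain, and it embeds in a field of iterated Laurent series over the fraction field of $A_0$. Considering terms of lowest order, we see that $q$ remains anisotropic over that field.
\end{proof}

\subsection{Construction}
Fix $(A,\rho)$ as in Lemma \ref{lem_lift}. For $d\geq1$ and $p=(p_\nu)\in\Lambda^{\mathcal N}$, let $\phi(d,p):T\to D$ be the $\kappa$--homomorphism given by $z\mapsto z^d$ and $\eps_\nu\mapsto p_\nu\eps$. On points of $\bH$ it acts by
\begin{equation}\label{eq_phi}
s_0\Bigl(1+\sum_\nu\eps_\nu\xi_\nu\Bigr)\longmapsto s_0(z^d)\Bigl(1+\eps\sum_\nu p_\nu\,\xi_\nu(z^d)\Bigr).
\end{equation}
Denote the standard basis of $\Lambda^{\mathcal N}$ by $(\mathbf 1_\nu)$. We consider the following pairs of homomorphisms, for $i\in I$ and $1\leq r\leq l$:
\begin{align}
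&\phi(\alpha_r,\mathbf 1_{ir0}),&&\phi(1,\mathbf 1_{ir1});\label{eq_e1}\\
&\phi(\gamma_r,\mathbf 1_{ir0}),&&\phi(1,\mathbf 1_{ir2});\label{eq_e2}\\
&\phi(1,\mathbf 1_0),&&\phi\Bigl(1,\ \mathbf 1_0+\sum_r\bigl(z^{\beta_r}\mathbf 1_{ir1}-z^{\delta_r}\mathbf 1_{ir2}\bigr)\Bigr).\label{eq_e3}
\end{align}
Let $P$ be a product of copies of $D$, one for each pair. Composing the first and the second members with $\rho$, we get two homomorphisms $\psi,\psi':A\to P$. Since $P$ is of finite type, $(\psi,\psi')$ extends to a \emph{surjective} homomorphism
\[
(\psi,\psi'):B=A[X_1,\dots,X_N]\longrightarrow P\times P .
\]
Given a family $(g_i)_{i\in I}$ in $\bG(D)$, let $g\in\bG(P)$ have component $g_i$ at the $i$th pair \eqref{eq_e3}, and component $1$ at the other pairs. We define
\[
R=\{f\in B\mid\psi'(f)=\psi(f)\},\qquad C(g)=\{x\in O\otimes B\mid\psi'(x)=g\,\psi(x)\}.
\]
Note that $R$ does not depend on $g$.

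\begin{Prp}\label{prop_patch}
The ring $R$ is a domain, finitely generated over $A_0$, and $C=C(g)$ is an octonion $R$--algebra. The group $\bH_C(R)$ consists of those $s\in\bH(A)$ for which $\rho(s)=s_0(1+\sum_\nu\eps_\nu\xi_\nu)$ satisfies, for all $i$ and $r$,
\begin{gather}
s_0\in\bH(\kappa),\qquad \xi_{ir1}(z)=\xi_{ir0}(z^{\alpha_r}),\qquad\xi_{ir2}(z)=\xi_{ir0}(z^{\gamma_r}),\label{eq_c1}\\
g_i\,s_0(1+\eps\xi_0)\,g_i^{-1}=s_0\bigl(1+\eps\xi_0+\eps\,\partial(\xi_{i10},\dots,\xi_{il0})\bigr).\label{eq_c2}
\end{gather}
Its action on $C$ is induced by the action on $O\otimes B$.
\end{Prp}

\begin{proof}
The ring $R$ is the fibre product of $B$ and $P$ over $P\times P$, where $P$ is embedded diagonally. If $f\in B$ lifts $(1,0)\in P\times P$, then $B=R+Rf$. Hence $R$ is finitely generated by the Artin--Tate lemma. It is a domain since $B$ is.

The module $C$ is obtained by patching $O\otimes B$ and $O\otimes P$ along the automorphism $(1,g)$ of $O\otimes(P\times P)$. By \cite[Theorems 2.1--2.3]{Mil}, it is finitely generated and projective, with $C\otimes_RB=O\otimes B$ and $C\otimes_RP=O\otimes P$. Since $g$ is an algebra automorphism, $C$ is a unital subalgebra of $O\otimes B$ and $q(C)\subset R$. The multiplicative form $q$ on $C$ is regular, since it becomes so over the finite extension $B$ of $R$. Thus $C$ is an octonion algebra.

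The functor of points of the affine scheme $\bH_C$ preserves fibre products of rings. Therefore
\[
\bH_C(R)=\{s\in\bH(B)\mid\psi'(s)=g\,\psi(s)\,g^{-1}\}.
\]
We claim that $\bH(B)=\bH(A)$. Let $x\in O\otimes B$ satisfy $q(x)\in A$. If $x$ involved the variables $X_j$, the coefficient of its leading monomial would be a non-zero isotropic vector of $O\otimes A$. So $x\in O\otimes A$. Consequently every isometry of $O\otimes B$ has its matrix entries in $A$, which proves the claim.

It remains to write out the condition $\psi'(s)=g\psi(s)g^{-1}$ by means of \eqref{eq_phi}. The pairs \eqref{eq_e1} and \eqref{eq_e2} give \eqref{eq_c1}. Here we use that $s_0(z^{\alpha_1})=s_0(z)$ forces $s_0$ to be constant, as $\alpha_1\geq2$. The pairs \eqref{eq_e3} give \eqref{eq_c2}.
\end{proof}

For $u\in\Z[z^{\pm1}]^l$ and $i\in I$ we put
\[
[u]_i=\sum_r\bigl(u_r(z)\eps_{ir0}+u_r(z^{\alpha_r})\eps_{ir1}+u_r(z^{\gamma_r})\eps_{ir2}\bigr)\in T .
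\]
If $\zeta_i\in Z_\bG$ for $i\in I$, then $1+\sum_i[u]_i\zeta_i$ lifts to $\bG(A)$ by Lemma \ref{lem_lift}. Its coefficients satisfy \eqref{eq_c1}, and $\partial(\xi_{i10},\dots,\xi_{il0})=(\partial u)\zeta_i$.

\begin{Rk}\label{rk_effective}
The construction is effective when $A_0$ is finitely generated over $\Z$ or over a computable field. Indeed, equality in $B$ and membership in $C(g)$ are then decidable. By exhaustive search one finds finite families $(x_j)$ and $(y_j)$ in $C(g)$ such that $\sum_jb_q(x,y_j)x_j=x$ for $x$ in a basis of $O$; they exist since $q$ is regular on $C(g)$. From these one computes an idempotent matrix defining the module $C(g)$, structure constants, and coordinates of any given element. A further search expresses all of them as polynomials in fixed generators of $R$.
\end{Rk}

\section{Undecidability}\label{sec_undec}
\subsection{Isotopes of a fixed algebra}
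We can now prove our main result.

\begin{Thm}\label{thm_main}
Let $\approx$ be a recursively enumerable equivalence relation on $\N$. There exist a finitely generated $\Z$--algebra $R$ which is a domain of characteristic zero, an octonion $R$--algebra $C$, and a computable sequence $(a_n)_{n\in\N}$ in $\bS_C(R)$ with $a_0=1$, such that
\[
C^{a_m}\simeq C^{a_n}\quad\Longleftrightarrow\quad m\approx n .
\]
\end{Thm}

\begin{proof}
By Lemma \ref{lem_machine} there are an affine system and a computable map $\iota:\N\to\Z$ such that $m\approx n$ if and only if $\iota(m)\sim\iota(n)$. Put $v_n=z^{\iota(n)}-z^{\iota(0)}$.

In Section \ref{subsec_frame} we take $A_0=\Z$, $\kappa=\F_3$ and $I=\Sigma=\mathbf{SL}_3(\F_3)$. We let $O$ be Coxeter's octonion algebra over $\Z$ \cite{Cox}, whose norm is positive definite. Let $e=(1,-1)\in L$. By \eqref{eq_lie} there exists $\tilde e\in\fh$ with $\tilde e\cdot1=e$. Each $i\in\Sigma$ fixes $1$ and $e$, whence
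\[
\zeta_i=\Ad(i)\tilde e-\tilde e\in\fg .
\]
We apply Lemma \ref{lem_lift} with $Z_\bG=\{\zeta_i\mid i\in\Sigma\}$, $Z_\bH=\{\tilde e\}$ and $\sigma=1$. We then let $C=C(g)$, where $g_i=i$ for all $i\in\Sigma$.

For each $n$, compute $w_n\in\bH(A)$ with $\rho(w_n)=1+\eps_0v_n\tilde e$, taking $w_0=1$. Put $a_n=w_n\cdot1$. This element of $O\otimes A$ has norm one, and
\[
\rho(a_n)=1+\eps_0v_ne .
\]
Both members of a pair \eqref{eq_e1} or \eqref{eq_e2} map $\rho(a_n)$ to $1$. Both members of a pair \eqref{eq_e3} map it to $1+\eps v_ne$, which is fixed by $\Sigma$. Hence $a_n\in\bS_C(R)$. By Theorem \ref{thm_AG}.(3), we have to decide when $a_m$ and $a_n$ are in the same orbit of $\bH_C(R)$.

Assume that $\iota(m)\sim\iota(n)$, and write $v_n-v_m=\partial u$ by Lemma \ref{lem_boundary}. Choose $w\in\bG(A)$ with $\rho(w)=1+\sum_i[u]_i\zeta_i$, and put $s=w_n\,w\,w_m^{-1}$. Since $w$ fixes $1$, we have $s\cdot a_m=a_n$. Moreover
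\[
\rho(s)=1+\eps_0(\partial u)\tilde e+\sum_i[u]_i\zeta_i .
\]
Condition \eqref{eq_c1} holds. Condition \eqref{eq_c2} reads $(\partial u)\Ad(i)\tilde e=(\partial u)\tilde e+(\partial u)\zeta_i$, which is true by the definition of $\zeta_i$. So $s\in\bH_C(R)$, and $C^{a_m}\simeq C^{a_n}$.

Conversely, let $s\in\bH_C(R)$ satisfy $s\cdot a_m=a_n$, and write $\rho(s)$ as in Proposition \ref{prop_patch}. The constant term of $\rho(s)\cdot\rho(a_m)=\rho(a_n)$ gives $s_0\cdot1=1$, so that $s_0\in\bG(\F_3)$. The constant term of \eqref{eq_c2} shows that $s_0$ centralizes $\Sigma$. Thus $s_0=1$ by Lemma \ref{lem_three}. Comparing the coefficients of $\eps_0$, we then find
\begin{equation}\label{eq_xi}
\xi_0\cdot1=(v_n-v_m)e .
\end{equation}
By \eqref{eq_c2}, the element $\Ad(i)\xi_0-\xi_0$ is in the image of $\partial$ for each $i\in\Sigma$. It is therefore annihilated by $\omega=\omega_{\iota(n)}$. This means that $\omega(\xi_0)\in\fh^\Sigma$, and Lemma \ref{lem_three} gives $\omega(\xi_0)\in\fg$, that is, $\omega(\xi_0)\cdot1=0$. Applying $\omega$ to \eqref{eq_xi}, we obtain $\omega(z^{\iota(n)}-z^{\iota(m)})=0$ in $\F_3$. Hence $\iota(m)\sim\iota(n)$.
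\end{proof}

\begin{Cor}
There exist a finitely generated domain $R$ and an octonion $R$--algebra $C$ such that no algorithm decides, given $a\in\bS_C(R)$, whether $C^a\simeq C$.
\end{Cor}

\begin{proof}
Let $Y\subset\N$ be a recursively enumerable, non-recursive set containing $0$. Apply the theorem to the relation whose classes are $Y$ and the singletons outside $Y$. Then $C^{a_n}\simeq C$ if and only if $n\in Y$.
\end{proof}

\begin{Ex}
The proof applies to the affine system $(2x,\,x)$, $(2x+1,\,6x+4)$, with $\iota(n)=n+1$. A positive integer is equivalent to $1$ precisely when its Collatz orbit reaches $1$. We thus get an octonion algebra $C$ and a sequence $(a_n)$ such that the $3x+1$ conjecture holds if and only if $C^{a_n}\simeq C$ for all $n$.
\end{Ex}

\subsection{A variant over fields}
The above proof uses a residue field of characteristic $3$. If the algebra is part of the input, this can be avoided, by using an element which is not a cube instead.

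\begin{Thm}\label{thm_field}
Let $k$ be any field and let $Y\subset\N$ be recursively enumerable, with $0\in Y$. There exist a finitely generated $k$--algebra $R$ which is a domain, octonion $R$--algebras $C_n$ and elements $a_n\in\bS_{C_n}(R)$, such that $(C_n)^{a_n}\simeq C_n$ if and only if $n\in Y$.

If $k$ is computable, for instance $\Q$, $\overline\Q$ or $\F_p$, then $C_n$ and $a_n$ can be computed from $n$. For non-recursive $Y$, it is then undecidable whether two octonion $R$--algebras with the same norm are isomorphic.
\end{Thm}

\begin{proof}
By Lemma \ref{lem_machine} there are an affine system and a computable map $\iota$ such that $n\in Y$ if and only if $\iota(n)\sim\iota(0)$. Put again $v_n=z^{\iota(n)}-z^{\iota(0)}$.

Let $A_0=k[x_1,(1-4x_1)^{-1},x_2^{\pm1},x_3^{\pm1}]$. Let $O$ be obtained from the quadratic \'etale algebra $A_0[X]/(X^2-X+x_1)$ by two Cayley--Dickson doublings, with parameters $x_2$ and $x_3$. Since $X^2-X+x_1$ is irreducible over $k(x_1)$, a comparison of the degrees in $x_2$ and $x_3$ shows that the norm of $O$ is anisotropic over $k(x_1,x_2,x_3)$. We make $\kappa=k[y^{\pm1}]$ into an $A_0$--algebra by $(x_1,x_2,x_3)\mapsto(0,1,1)$. Then $O\otimes\kappa$ is split.

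Let $I\subset\mathfrak{sl}_3$ be the set of the six off-diagonal matrix units. With $c$ as in Lemma \ref{lem_cube}, choose $\sigma\in\bH(\kappa)$ with $\sigma\cdot1=c$. Each $\eta\in I$ annihilates $1$ and $c$, so \eqref{eq_lie} shows that
\[
\zeta_\eta=\Ad(\sigma^{-1})\eta-\eta\in\fg .
\]
We apply Lemma \ref{lem_lift} with $Z_\bG=\{\zeta_\eta\mid\eta\in I\}$, $Z_\bH=\emptyset$ and this $\sigma$. Let $C_n=C(g)$, where $g_\eta=1+\eps v_n\eta$. Let $\tilde\sigma\in\bH(A)$ lift $\sigma$, and put $a=\tilde\sigma\cdot1$. Since $\rho(a)=c$ is constant and is fixed by all $g_\eta$, we have $a\in\bS_{C_n}(R)$. We take $a_n=a$ for all $n$. For the algebra $C_n$, condition \eqref{eq_c2} becomes
\begin{equation}\label{eq_var}
v_n\bigl(\Ad(s_0^{-1})\eta-\eta\bigr)=\partial(\xi_{\eta10},\dots,\xi_{\eta l0})\qquad(\eta\in I).
\end{equation}

If $n\in Y$, write $v_n=\partial u$ and choose $w\in\bG(A)$ with $\rho(w)=1+\sum_\eta[u]_\eta\zeta_\eta$. Then $s=\tilde\sigma w$ satisfies \eqref{eq_c1} and \eqref{eq_var}, and $s\cdot1=a$. Hence $(C_n)^a\simeq C_n$.

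If $n\notin Y$, then $\omega_{\iota(n)}(v_n)=1$. Suppose that $s\in\bH_{C_n}(R)$ satisfies $s\cdot1=a$. Then $s_0\in\bH(\kappa)$ and $s_0\cdot1=c$. Applying $\omega_{\iota(n)}$ to \eqref{eq_var}, we see that $s_0$ centralizes $I$. This contradicts Lemma \ref{lem_cube}, so $(C_n)^a\not\simeq C_n$.

The statement on computability follows from Remark \ref{rk_effective}.
\end{proof}

\section{Polynomial and Laurent polynomial rings}\label{sec_particular}
In this section $k$ is a field of characteristic not $2$, and
\[
R=k[t_1^{\pm1},\dots,t_d^{\pm1},t_{d+1},\dots,t_n].
\]
We denote by $F$ the fraction field of $R$, and by $C$ an octonion $R$--algebra with norm $q$.

\subsection{Statement}
For a quadratic field extension $K/k$, write $K^1$ for the group of elements of norm one. We say that $C$ is \emph{of type $K$} if $C_F$ is a division algebra and $C$ has a subalgebra $L\simeq K\otimes_kR$ such that the hermitian space $L^\bot$ is orthogonally indecomposable. For constructions of octonion algebras over $k[t_1,t_2]$ from hermitian spaces, see \cite[\S7]{KPS} and \cite{Th}.

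\begin{Thm}\label{thm_laurent}\leavevmode
\begin{enumerate}
\item If $C$ is not of type $K$ for any $K$, then $C$ is determined by its norm.
\item If $C$ is of type $K$, then $\bS_C(R)=K^1$. The map $a\mapsto C^a$ induces a surjection from $K^1/(K^1)^3$ onto the set of isomorphism classes of octonion algebras with norm isometric to $q$, and its fibres have at most two elements. In particular, $C$ is determined by its norm if and only if $K^1=(K^1)^3$.
\end{enumerate}
\end{Thm}

\subsection{Preliminaries}
The generically split case is known; we recall the argument, following \cite[\S3]{St}.

\begin{Lma}\label{lem_split}
If $C_F$ is split, then $C$ is split.
\end{Lma}

\begin{proof}
We use the following case of \cite[Theorem 2.1]{Ce}: for any ring $R'$, a torsor over $R'[t]$ under the split group of type $\mathrm G_2$ is trivial if it becomes trivial after inverting a monic polynomial.

We argue by induction on $n$, the case $n=0$ being clear. Write $R=R'[t]$ or $R=R'[t^{\pm1}]$ with $t=t_n$. By the induction hypothesis over $k(t)$, the algebra $C$ splits after inverting a monic $f\in k[t]$. In the Laurent case we may assume that $f(0)\neq0$, and we extend $C$ to $R'[t]$ by gluing it to the split algebra over $R'[t]_f$. The quoted theorem applies in both cases.
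\end{proof}

Assume from now on that $C_F$ is a division algebra. A total order on the group $\Z^n$ defines a degree $\deg:F^*\to\Z^n$, which assigns to a Laurent polynomial its largest exponent. We put $\deg0=-\infty$.

\begin{Lma}\label{lem_degree}
For every such order and all $x,y\in C_F$, we have
\[
2\deg b_q(x,y)\leq\deg q(x)+\deg q(y).
\]
In particular, if $x,y\in C$ satisfy $q(x)\in kt^\nu$ and $q(y)\in k$, then $b_q(x,y)\in kt^{\nu/2}$, where this means $b_q(x,y)=0$ if $\nu\notin2\Z^n$.
\end{Lma}

\begin{proof}
For a regular ring $R'$ containing $\frac12$, theorems of Karoubi and Ranicki give $W(R'[t])=W(R')$ and $W(R'[t^{\pm1}])=W(R')\oplus\langle t\rangle W(R')$; see \cite{OP}. Thus $q$ is Witt equivalent to a form $q'=\bot_\nu\,t^\nu q_\nu$, where $\nu$ runs through a subset of $\{0,1\}^n$ and each $q_\nu$ is an anisotropic $k$--form. Diagonalizing, write $q'(x)=\sum_jc_jt^{\nu_j}x_j^2$ with $c_j\in k^*$. Then
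\[
\deg q'(x)=\max_j\,(\nu_j+2\deg x_j).
\]
Indeed, the indices attaining the maximum share the same $\nu_j=\nu$, and the sum of their leading coefficients is the value of $q_\nu$ at a non-zero vector. So $q'_F$ is anisotropic, whence $q_F\simeq q'_F$. The inequality follows from the displayed formula. For the last claim, apply it to an order and to the opposite order.
\end{proof}

\begin{Lma}\label{lem_unitary}
Let $C$ be of type $K$, with $L=K\otimes_kR$ and $M=L^\bot$. Then
\[
\{x\in C\mid q(x)\in k\}=K\qquad\text{and}\qquad\mathrm U(M)=K^1.
\]
\end{Lma}

\begin{proof}
Let $q(x)\in k$. By Lemma \ref{lem_degree} we have $b_q(x,K)\subset k$, so the component of $x$ in $L$ lies in $K$. Its component $m$ in $M$ thus satisfies $q(m)\in k$. If $m\neq0$, then $Lm$ is an orthogonal summand of $M$, which is excluded. This proves the first equality.

Let $\varphi\in\mathrm U(M)$ and $c\in K$. In an orthogonal $F$--basis $(m_j)$ of $M_F$ we have
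\[
\tr_R(c\varphi)=\sum_j\frac{b_q(c\varphi m_j,m_j)}{2q(m_j)}.
\]
By Lemma \ref{lem_degree}, this element of $R$ has degree at most $0$ for every order, so it lies in $k$. As $c$ is arbitrary, $\tr_L(\varphi)\in K$. The same holds for $\varphi^{-1}$, and $\det\varphi\in K$ by the first equality. Hence the characteristic polynomial of $\varphi$ over $L$ has its coefficients in $K$.

The algebra $E=K[\varphi]$ is therefore commutative and finite-dimensional over $K$. It is stable under the adjoint involution $*$, since $\varphi^*=\varphi^{-1}$. As $h$ is anisotropic, $x^*x\neq0$ for all non-zero $x\in E$. If $x^2=0$, then $(x^*x)^*(x^*x)=0$, whence $x=0$. So $E$ is a product of fields. Each primitive idempotent $p$ of $E$ satisfies $p^*p\neq0$, and is thus self-adjoint. Since $M$ is indecomposable, $E$ is a field.

Now $E_R=E\otimes_kR$ is a (Laurent) polynomial ring over $E$, and is finite and free over $L$. The $E_R$--module $M$ is projective over $L$. It is therefore a maximal Cohen--Macaulay module over the regular domain $E_R$, hence projective, of rank $3/[E:K]$.

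Suppose that $[E:K]=3$. Then $M$ is free over $E_R$ on one generator $m$. Choose a non-zero $K$--linear form $\ell$ on $E$ and extend it to $E_R\to L$. The pairing $(x,y)\mapsto\ell(xy)$ is perfect, so there exists $\delta\in E_R$ with
\[
h(xm,ym)=h(y^*xm,m)=\ell(\delta y^*x)\qquad(x,y\in E_R).
\]
Since $h$ is regular, $\delta$ is a unit, and so $\delta\in Et^\nu$ for some $\nu$. A $K$--basis of $Em$ is then an $L$--basis of $M$ in which the matrix of $h$ is $t^\nu$ times a hermitian matrix over $K$. This matrix can be diagonalized, contrary to the indecomposability of $M$. Thus $E=K$ and $\varphi\in K^1$.
\end{proof}

\subsection{Proof and consequences}
\begin{proof}[Proof of Theorem \ref{thm_laurent}]
(1) If $C_F$ is split, then so is the generic fibre of any algebra with the same norm, and Lemma \ref{lem_split} applies. Otherwise, let $a\in\bS_C(R)$. We must show that $C^a\simeq C$, and may assume that $a\neq\pm1$. By Lemma \ref{lem_degree} the trace of $a$ lies in $k$, so $K=k[a]$ is a quadratic field extension of $k$. The algebra $L=K\otimes_kR$ embeds in $C$, since its norm is regular. By hypothesis $M=L^\bot$ is decomposable, and so has an orthogonal summand of rank one. Multiplying this summand by $a^2$ and fixing its complement, we get an isometry of determinant $a^2$. Lemma \ref{lem_herm} gives $C\simeq C^a$.

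\smallskip
\noindent(2) By Lemma \ref{lem_unitary} we have $\bS_C(R)=K^1$ and $\det\mathrm U(M)=(K^1)^3$. Let $a,b\in K^1$. By Lemma \ref{lem_herm}, there is an isomorphism $C^a\to C^b$ which is the identity on $K$ if and only if $(b/a)^2$, or equivalently $b/a$, is a cube in $K^1$. With Theorem \ref{thm_AG}.(3), this gives the surjection.

Any isomorphism $C^a\to C^b$ preserves $q$, and hence restricts to a $k$--automorphism of $K$ by Lemma \ref{lem_unitary}. If isomorphisms $C^a\to C^b$ and $C^a\to C^{b'}$ have the same restriction, then $b'/b$ is a cube by the above. The fibres thus have at most two elements. The last statement follows, as a non-trivial group of exponent $3$ has at least three elements.
\end{proof}

\begin{Cor}\label{cor_laurent}
An octonion $R$--algebra $C$ is determined by its norm in each of the following cases:
\begin{enumerate}
\item $k$ is algebraically closed or real closed;
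\item $k$ is finite and $|k|\not\equiv2\pmod3$;
\item the norm of $C$ is diagonalizable.
\end{enumerate}
\end{Cor}

\begin{proof}
In the first two cases, $K^1=(K^1)^3$ for every quadratic field extension $K/k$. In the third case, suppose that $C$ is of type $K$. Some vector $x$ of an orthogonal basis has a non-zero component $m$ in $M$, and $q(x)\in k^*t^\nu$ is a unit. Lemma \ref{lem_degree} shows that the component of $x$ in $L$ has its norm in $kt^\nu$. Hence $q(m)\in k^*t^\nu$, and $Lm$ is an orthogonal summand of $M$, a contradiction.
\end{proof}

\begin{Rk}
Case (3) contains \cite[Proposition 7.12]{AG}, and confirms the expectation expressed there that the result holds in odd characteristic.
\end{Rk}

\appendix
\section{Register machines}
The following is a version, for equivalence relations, of Conway's encoding \cite{Con} of register machines.

\begin{Lma}\label{lem_machine}
For every recursively enumerable equivalence relation $\approx$ on $\N$, there are an affine system and a computable map $\iota:\N\to\Z$ such that $m\approx n$ if and only if $\iota(m)\sim\iota(n)$.
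\end{Lma}

\begin{proof}
Choose total recursive functions $\theta_0$ and $\theta_1$ such that $\approx$ is the set of pairs $(\theta_0(j),\theta_1(j))$, $j\in\N$. Register machines compute all recursive functions \cite[Ch.~11]{Min}. Hence there is a deterministic register machine with states $0,\dots,Q-1$, whose only halting state is $2$, and with the following property. Started in state $i\in\{0,1\}$ with $j$ in the first register and arbitrary contents in the others, it halts with contents $(\theta_i(j),0,\dots,0)$.

Assign distinct primes $p_1=2,p_2,\dots$ to the registers. Encode the configuration with state $s$ and contents $(n_1,n_2,\dots)$ by the integer $Q\prod_jp_j^{n_j}+s$. The affine system consists of the pair $(Qx,\ Qx+1)$ and of the following pairs for each non-halting state $s$, where $p$ is the prime of the register on which $s$ operates.
\begin{itemize}
\item If $s$ increments the register and passes to $s'$, take $(Qx+s,\ Qpx+s')$.
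\item If $s$ decrements the register and passes to $s'$ when it is non-zero, and passes to $s''$ otherwise, take $(Qpx+s,\ Qx+s')$, and also
\[
\bigl(Q(px+c)+s,\ Q(px+c)+s''\bigr)\qquad\text{for }0<c<p .
\]
\end{itemize}
For each pair and each $x\in\Z$, one member is the code of a configuration if and only if the other is. On codes, the relation $\sim$ is thus generated by the steps of the machine and by the exchange of the states $0$ and $1$.

Put $\iota(n)=2^nQ+2$. If $m=\theta_0(j)$ and $n=\theta_1(j)$, then
\[
\iota(m)\sim2^jQ\sim2^jQ+1\sim\iota(n).
\]
Conversely, consider the set of configurations from which the machine halts with a number $\approx m$ in the first register. It is stable under forward and backward steps, since the machine is deterministic. It is stable under the exchange, since $\theta_0(j)\approx\theta_1(j)$. Hence $\iota(m)\sim\iota(n)$ implies $m\approx n$.
\end{proof}

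\end{document}
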